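# A short proof of the expressiveness theorem for asynchronous hyperlogics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozzelli, Peron and Sánchez compared the expressive power of three asynchronous extensions of HyperLTL, the fixpoint calculus H_μ, and S1S[E]. We give a short proof of their theorem. Every separation follows from one of two elementary arguments: a monotonicity argument on six fixed models, or the pigeonhole principle for Büchi automata. One atomic proposition suffices. An independent final section answers the two questions they left open.

## 1. The theorem and what is new

For logics $\mathcal L,\mathcal L'$, write $\mathcal L\le\mathcal L'$ ("$\mathcal L$ is subsumed by $\mathcal L'$") if every sentence of $\mathcal L$ has an equivalent in $\mathcal L'$. Write $\mathcal L<\mathcal L'$ if, in addition, $\mathcal L'\not\le\mathcal L$.

The main result of Bozzelli, Peron and Sánchez [5] is the expressiveness picture in their Figure 1. The following theorem contains every relation marked there as new.

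**Theorem 1** ([5]). *Over any nonempty finite set of atomic propositions:*

* **(a)** *None of HyperLTL, HyperLTL_S, HyperLTL_C is subsumed by A-HyperLTL.*
* **(b)** *Neither A-HyperLTL nor HyperLTL_C is subsumed by HyperLTL_S, or by its fragment HyperLTL.*
* **(c)** *None of A-HyperLTL, HyperLTL_S, HyperLTL_C is subsumed by S1S[E].*
* **(d)** *Quantifier-free A-HyperLTL formulas translate in singly exponential time into equivalent alternating asynchronous parity automata. Moreover, A-HyperLTL < H_μ, HyperLTL_S < H_μ, and H_μ is not subsumed by S1S[E].*

*In particular, A-HyperLTL is incomparable with both HyperLTL and HyperLTL_S.*

We do not treat the results of [5] on decision problems or on FO[<,+].

**Previous work.** The only proof of Theorem 1 that I know is the original one. Bombardelli et al. [3] quote it, and in 2026 Regaud and Zimmermann [12] refer to [5] and [3] for the non-inclusions. Its hardest step is A-HyperLTL ≰ HyperLTL_S, which requires a detailed analysis of how stuttering modalities move along two different traces.

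**What is new.** There are two main simplifications.

1. The A-HyperLTL sentence "whenever $x$ reads 1, the letter under $y$ changes" is non-regular already on single traces over one proposition. HyperLTL_S is regular on single traces, so the two-trace analysis is unnecessary. The same sentence separates A-HyperLTL from S1S[E].
2. Part (a) follows from monotonicity on six fixed models. Nothing depends on the size or temporal structure of a candidate formula.

| Step | Proof in [5] (arXiv version) | Proof here |
|---|---|---|
| A-HyperLTL ≰ HyperLTL_S | Three double inductions with case analyses (App. C) | Count ones and letter changes in one word |
| Part (a) | Inductions on X-depth, with formula-dependent models (App. B.1, D.1) | Six fixed models |
| Regularity of S1S[E] | Split every variable and verify by induction (App. E.2) | Interleave the traces and replace two atomic formulas |
| Translation to automata | A purpose-built tableau (App. B.2) | Use the ordinary LTL automaton unchanged |

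**Ideas retained.** Separating logics by regularity on small models is due to [5] and is also used in [3]. The sentences $\gamma$ and $\sigma$ in Section 4 are variants of sentences in [5]. Section 5 serializes simultaneous moves as [5] does, and records moves by fresh propositions in the manner of [2]. That HyperLTL_S is regular on single traces goes back to [4]; we reprove it. No lemma of [5] is assumed.

## 2. Definitions and quoted facts

A *trace* is an infinite word over $\Sigma=2^{AP}$, and a *model* is a set $L$ of traces. Fix $p\in AP$ and write $1=\{p\}$ and $0=\emptyset$. Our separating models use only these two letters. On them, any other proposition can be replaced by "false", so for the separations we assume $AP=\{p\}$.

In each temporal logic below, a sentence has the form $Q_1x_1\dots Q_kx_k.\,\psi$, where the quantifiers $Q_i\in\{\exists,\forall\}$ range over $L$. The *matrix* $\psi$ is evaluated on the chosen $k$-tuple of traces. Think of each variable as a *head* that starts at position 0 of its trace. The atom $p_x$ says that $p$ holds under head $x$.

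* **HyperLTL** [7]. The matrix is an LTL formula over these atoms, with modalities $\mathsf X,\mathsf U$ and the derived $\mathsf F,\mathsf G$. Each time step advances all heads by one.
* **HyperLTL_S** [4]. Each modality carries a finite set $\Gamma$ of LTL formulas. Its time steps move each head from its position $i$ to $s_\Gamma(i)$. This is the least $j>i$ at which some formula of $\Gamma$ has a different truth value than at $i$ on that head's trace, or $i+1$ if there is no such $j$.
* **HyperLTL_C** [4]. HyperLTL is extended by operators $\langle V\rangle$, which set the current *context* to the nonempty set $V$ of heads. Time steps advance only the heads in the current context, which initially contains all heads.
* **A-HyperLTL** [2, 5]. The matrix is $\mathbf E\theta$ or $\mathbf A\theta$, where $\theta$ is a HyperLTL matrix. A *trajectory* is a sequence $M_0M_1\dots$ of nonempty sets of heads that is *fair*: every head occurs infinitely often. Step $t$ advances the heads in $M_t$. The resulting *alignment* is the word over $\Sigma^k$ whose letter at time $t$ lists the letters under the heads just before step $t$. Then $\mathbf E\theta$ says that some alignment satisfies $\theta$, and $\mathbf A\theta$ says that all do.

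HyperLTL is a fragment of HyperLTL_S (take $\Gamma=\emptyset$) and of HyperLTL_C.

**S1S[E]** [8] is monadic second-order logic on the domain $L\times\mathbb N$. It has a unary predicate for each proposition, the order $<$ within each trace, and the relation $E$ that holds between $(\pi,i)$ and $(\rho,j)$ iff $i=j$.

As in [5], we use **H_μ** through its characterization by automata. An *asynchronous Büchi automaton* reads the $k$ letters under its heads, and then nondeterministically chooses a new state and one head to advance. It accepts if some run visits accepting states infinitely often. It is a special case of the alternating asynchronous parity automata (AAWA) of [11].

We quote four earlier results, all of which the proof in [5] also uses. Parts (a)–(c) need only the first.

* **F1** [6]. Every language of infinite words definable in S1S, the monadic second-order logic of $(\mathbb N,<)$, is *regular*, that is, accepted by a nondeterministic Büchi automaton.
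* **F2** [13]. An LTL formula translates into an equivalent nondeterministic Büchi automaton in singly exponential time.
* **F3** [11]. AAWA can be complemented in linear time, and they define the same sets of tuples as H_μ matrices.
* **F4** [4]. HyperLTL_S ≤ H_μ and HyperLTL_C ≤ H_μ.

*Remark.* Proposition 3.1 of [5] lets $\mathbf E$ range over arbitrary stuttering expansions. This requires allowing empty steps $M_t$, which the definition excludes. For example, with one head, $\mathbf E\,\mathsf Xp_x$ fails on $10^\omega$, although the expansion $110^\omega$ satisfies $\mathsf Xp_x$. We follow the definition. Sections 3 and 4 also hold verbatim if empty steps are allowed.

## 3. Six models: proof of (a)

It suffices to show that the HyperLTL sentence
$$\eta=\exists x\exists y.\ \neg p_x\wedge \mathsf Xp_y\wedge\neg\mathsf{XX}p_y$$
has no equivalent in A-HyperLTL. For $n=1,2,3$ let $\pi_n=1^n0^\omega$ and $L_n=\{0^\omega,\pi_n\}$. Then $\eta$ is false in all three singletons $\{\pi_n\}$. Its values in $L_1,L_2,L_3$ are false, true, false.

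Suppose that $\eta$ has an equivalent in A-HyperLTL. Negation dualizes the quantifiers and turns $\mathbf A\theta$ into $\mathbf E\neg\theta$. Hence either $\eta$ or $\neg\eta$ is equivalent to a sentence $\varphi=Q_1x_1\dots Q_kx_k.\,\mathbf E\theta$. We show that
$$L_{n+1}\models\varphi\ \Longrightarrow\ L_n\models\varphi\qquad(n=1,2).$$
This is a contradiction, because $\eta$ violates the implication for $n=1$ and $\neg\eta$ violates it for $n=2$.

Replacing $\pi_{n+1}$ by $\pi_n$ is a bijection from $L_{n+1}$ to $L_n$. Since $\exists$ and $\forall$ are monotone, it suffices to show that a tuple over $L_{n+1}$ satisfying $\mathbf E\theta$ still satisfies it after this replacement.

*Case 1: every component is $\pi_{n+1}$.* Then $\{\pi_{n+1}\}\models\varphi$. As $\varphi$ has the same value in the three singletons, $\{\pi_n\}\models\varphi$. So $(\pi_n,\dots,\pi_n)$ satisfies $\mathbf E\theta$.

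*Case 2: some head $z$ is on $0^\omega$.* Take a trajectory witnessing $\mathbf E\theta$. Add $z$ to every step, and cancel the first move of each head on $\pi_{n+1}$. The result is fair and has nonempty steps. Run it on the new tuple. Heads on $0^\omega$ still read 0. Whenever a head was at position $i$ of $\pi_{n+1}$, it is now at position $\max(i-1,0)$ of $\pi_n$, which carries the same letter. So the alignment is unchanged and satisfies $\theta$. ∎

## 4. One pigeonhole argument: proof of (b) and (c)

**Lemma 2.**

1. *If $\varphi$ is a sentence of S1S[E] or HyperLTL_S, then $\{\pi:\{\pi\}\models\varphi\}$ is regular.*
2. *If $\varphi$ is a sentence of S1S[E], there is a regular language $R$ such that, for all traces $\pi\ne\rho$,*
$$\{\pi,\rho\}\models\varphi\iff \pi(0)\rho(0)\pi(1)\rho(1)\cdots\in R.$$

*Proof.* By F1, it suffices to give definitions in S1S.

Let $\varphi$ be in S1S[E]. On a singleton, $E$ is just equality. On $\{\pi,\rho\}$, identify $(\pi,i)$ with position $2i$ of the interleaved word, and $(\rho,i)$ with position $2i+1$. This bijection preserves letters. It turns $a<b$ into "$a<b$ and $a\equiv b \pmod 2$", and $E(a,b)$ into "$\lfloor a/2\rfloor=\lfloor b/2\rfloor$". Both relations are definable in S1S, because the successor relation and the set of even numbers are. Substitute these definitions into $\varphi$.

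Let $\varphi$ be in HyperLTL_S. On a singleton, the quantifiers can be dropped. All heads start together and move by the same functions $s_\Gamma$, so they always share one position $i$. LTL formulas are definable in S1S, and hence so is $s_\Gamma$. So is the relation "$j$ is reachable from $i$", meaning that $j$ belongs to every set that contains $i$ and is closed under $s_\Gamma$. The semantics can now be written directly in S1S:

* $\mathsf X_\Gamma\psi$ holds at $i$ iff $\psi$ holds at $s_\Gamma(i)$;
* $\psi\,\mathsf U_\Gamma\,\psi'$ holds at $i$ iff $\psi'$ holds at some $j$ reachable from $i$, and $\psi$ holds at all $h<j$ reachable from $i$. ∎

**Lemma 3.** *Let $u_1,u_2,\dots$ be finite words and $v_1,v_2,\dots$ infinite words. A language that contains every $u_nv_n$, but no $u_nv_m$ with $m>n+1$, is not regular.*

*Proof.* Suppose a Büchi automaton accepts the language. Fix an accepting run on each $u_nv_n$, and let $q_n$ be its state after $u_n$. There are finitely many states, so $q_n=q_m$ for some $n$ and some $m>n+1$. Splicing the two runs gives an accepting run on $u_nv_m$, a contradiction. ∎

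We apply Lemma 3 to three sentences. Throughout, $n,m\ge1$.

**A-HyperLTL.** Let
$$\alpha=\exists x\exists y.\ \mathbf E\,\mathsf G\big(p_x\to(p_y\leftrightarrow\neg\mathsf Xp_y)\big),\qquad u_n=(10)^n,\quad v_m=1^m0^\omega .$$
Call a pair of adjacent positions with different letters a *change*. The word $u_nv_m$ has $n+m$ ones and $2n+1$ changes, and its first $2n$ adjacent pairs are all changes. On $\{u_nv_m\}$, the sentence asks for a trajectory in which $y$ crosses a change whenever $x$ reads 1.

By fairness, $x$ reads 1 at least $n+m$ times, while $y$ crosses each change only once. So $\alpha$ fails if $m>n+1$.

If $m=n$, move $x$ at every step, so that it reads 1 exactly $2n$ times. Move $y$ at those $2n$ times and at every step after the last of them. The first $2n$ moves of $y$ all cross changes, so $\alpha$ holds.

**HyperLTL_C.** Let
$$\gamma=\exists x\exists y.\ \langle y\rangle\,\mathsf{XF}\,\langle x,y\rangle\,\mathsf G(p_x\leftrightarrow p_y),\qquad u_n=01^n,\quad v_m=(01^m)^\omega .$$
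On a singleton, $\gamma$ says that the trace equals one of its proper suffixes. This holds for $u_nv_n=(01^n)^\omega$. It fails for $u_nv_m$ with $m\ne n$, because the prefix $01^n0$ never occurs again.

By Lemma 3, neither $\alpha$ nor $\gamma$ defines a regular language on singletons. By Lemma 2(1), neither has an equivalent in HyperLTL_S or in S1S[E]. This proves (b) and two of the three claims in (c).

**HyperLTL_S.** Let
$$\sigma=\forall x\forall y.\ \mathsf G_{\{p\}}(p_x\leftrightarrow p_y),\qquad u_n=(0010)^n,\quad v_m=(0001)^m0^\omega .$$
The word $u_nv_m$ is the interleaving of the distinct traces $(01)^n0^\omega$ and $(00)^n(01)^m0^\omega$. Heads moving by $s_{\{p\}}$ on these traces read $(01)^n0^\omega$ and $(01)^m0^\omega$, respectively. So the pair satisfies $\sigma$ iff $m=n$. If $\sigma$ had an equivalent in S1S[E], the language $R$ of Lemma 2(2) would contradict Lemma 3. This completes (c). ∎

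## 5. The inclusion: proof of (d)

Let $\mathbf E\theta$ have heads $1,\dots,k$. Take fresh propositions $m_1,\dots,m_k$, where $m_i$ means "head $i$ moves now". By F2, build a Büchi automaton $B$ for the LTL formula
$$\theta\wedge\bigwedge_{i=1}^k\mathsf{GF}\,m_i .$$
Its letters are pairs $(\bar a,M)$ with $\bar a\in\Sigma^k$ and $M\subseteq\{1,\dots,k\}$.

Define an asynchronous Büchi automaton with states $(q,M)$, where $q$ is a state of $B$ and $M$ is the set of heads still to be moved. Its initial and accepting states are the pairs $(q,\emptyset)$ with $q$ initial and accepting, respectively. Its transitions are as follows.

* In state $(q,\emptyset)$, reading $\bar a$, choose a transition of $B$ from $q$ to some $q'$ on a letter $(\bar a,M)$ with $M\neq\emptyset$. Advance head $i=\min M$ and enter $(q',M\setminus\{i\})$.
* In state $(q,M)$ with $M\ne\emptyset$, advance head $i=\min M$ and enter $(q,M\setminus\{i\})$.

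Cut a run at its visits to states $(q,\emptyset)$. This gives a sequence $M_0M_1\dots$ of nonempty steps and a run of $B$ on $(\bar a_0,M_0)(\bar a_1,M_1)\dots$, where $\bar a_t$ lists the letters under the heads before step $t$. Every such sequence and run of $B$ arise in this way, and the two runs are accepting together. So the automaton accepts iff some fair sequence of nonempty steps yields an alignment satisfying $\theta$, that is, iff $\mathbf E\theta$ holds.

The construction takes singly exponential time. For $\mathbf A\theta$, complement the automaton for $\mathbf E\neg\theta$ using F3. By F3 again, A-HyperLTL ≤ H_μ.

By F4, H_μ also subsumes HyperLTL_S. The logics A-HyperLTL and HyperLTL_S are incomparable by (a) and (b), so both inclusions are strict. Finally, H_μ ≤ S1S[E] would contradict (c). This completes the proof of Theorem 1. ∎

## 6. Supplement: the two open questions

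This section is not needed for Theorem 1. The conclusion of [5] asks whether HyperLTL_C subsumes A-HyperLTL or HyperLTL_S, and whether H_μ subsumes S1S[E]. The authors conjecture negative answers, and suggest stutter equivalence as a witness for the first. I am not aware of a published solution.

**Theorem 4.**

1. *Neither A-HyperLTL nor HyperLTL_S is subsumed by HyperLTL_C. Hence HyperLTL_C < H_μ.*
2. *S1S[E] is not subsumed by H_μ. Hence these two logics are incomparable.*

*Proof of 1.* We use the theorem of Furst–Saxe–Sipser [10] and Ajtai [1]: the parity of $N$ bits cannot be computed by constant-depth, polynomial-size circuits with NOT gates and unbounded fan-in AND and OR gates.

Take $\sigma$ from Section 4, and let $\sigma'=\forall x\forall y.\,\mathbf E\,\mathsf G(p_x\leftrightarrow p_y)$. For $b\in\{0,1\}^N$ and $0\le j\le N$, put
$$L_{b,j}=\{\,0b_10b_2\cdots0b_N0^\omega,\ (01)^j0^\omega\,\}.$$
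Each of $\sigma,\sigma'$ holds in $L_{b,j}$ iff the two traces have equally many changes, that is, iff $\sum_i b_i=j$. Suppose that one of them is equivalent to a HyperLTL_C sentence $\varphi$ with $k$ variables.

Fix $N$ and $j$. Both traces equal $0^\omega$ from position $2N$ on. The truth of a matrix in a given context depends only on the suffixes under the heads, so we may stop every head at position $2N$. A *configuration* consists of a context and, for each head, a choice of the first or second trace and a position in $\{0,\dots,2N\}$. There are at most $2^k(4N+2)^k$ configurations. The successor of a configuration does not depend on $b$, and after $2N$ steps the configuration no longer changes.

Create a gate for each subformula of the matrix and each configuration. An atom is an input bit or a constant, a Boolean connective is the corresponding gate, $\mathsf X$ is a wire, and $\mathsf U$ is an OR of $2N+1$ ANDs. The quantifier prefix adds a binary AND/OR tree of depth $k$. The resulting circuit tests whether $\sum_i b_i=j$. Its depth depends only on $\varphi$, and its size is polynomial in $N$. An OR over all odd $j$ computes parity, a contradiction.

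*Proof of 2.* A model $L$ is at most countable iff some set $Z\subseteq L\times\mathbb N$ meets every trace and has at most one point on each level. Indeed, such a $Z$ is at most countable and projects onto $L$. Conversely, given an enumeration of $L$, take position $i$ of the $i$-th trace. This condition is expressible in S1S[E], so S1S[E] can also say that $L$ is uncountable.

However, every H_μ sentence with a nonempty model has an at most countable one, by the argument that Finkbeiner and Zimmermann [9] gave for HyperLTL. Choose Skolem functions for the existential trace quantifiers, and close one trace of the model under them. The closure is at most countable. It is still a model, because the truth of the matrix depends only on the chosen tuple of traces. ∎
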